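\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,array,booktabs,enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[section]{placeins}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mj}{\mathfrak{j}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
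\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\newcolumntype{L}{>{$}l<{$}}

\title{Sharp bounds for the uniqueness of ad-invariant metrics\\ on nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions and the bounds on the step which force an irreducible nilpotent Lie algebra to have at most one ad-invariant metric, up to automorphisms and sign. Besides the known case of step $\leq2$, uniqueness holds in dimension $\leq 11$, in dimension $12$ for step $\leq 6$, and in dimension $13$ for step $\leq 4$. For every other dimension and bound on the step there is an irreducible counterexample. The same thresholds govern the vanishing of the reduced Koszul map.

This settles the $11$-dimensional case, left open by Conti, del Barco and Rossi. It also answers a question of Cornulier: the reduced Koszul map of a $3$-step nilpotent Lie algebra can be nonzero, and the least dimension in which this happens is $14$.
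\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 17B30; \emph{Secondary} 17B40, 17B56, 53C30, 53C50}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}
An \emph{ad-invariant metric} on a Lie algebra $\g$ over $\K=\R,\C$ is a nondegenerate symmetric bilinear form $g$ for which all the operators $\ad X$ are skew-symmetric. Over the reals, these forms correspond to bi-invariant pseudo-Riemannian metrics on connected Lie groups. There are general structure theorems for Lie algebras with such a metric \cite{KO,MR85}, but in the nilpotent case the complete lists stop at dimension $10$ \cite{FS,Kath}.

When an ad-invariant metric exists, one may ask whether it is unique. Medina and Revoy \cite{MR93} gave a sufficient condition for uniqueness up to automorphisms and scaling. Conti, del Barco and Rossi \cite{CBR} called $g$ \emph{solitary} if each self-adjoint endomorphism commuting with $\ad\g$ equals $D+D^*$ for a derivation $D$. They proved that on an irreducible Lie algebra, meaning one that is not a direct sum of two nonzero ideals, this is equivalent to uniqueness up to automorphisms and, over $\R$, sign. They also called an arbitrary Lie algebra \emph{$T^*$-solitary} if its cotangent $\g\ltimes\g^*$ is solitary; the two notions agree when $\g$ has an ad-invariant metric. They showed that $2$-step nilpotent Lie algebras, solvable Lie algebras of dimension $\leq6$ and real nilpotent Lie algebras of dimension $\leq10$ are $T^*$-solitary. They gave a nilpotent counterexample of dimension $12$, and left dimension $11$ open \cite[Remark 7.5]{CBR}.

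The same property has been studied in cohomological terms. A Lie algebra is $T^*$-solitary precisely when its \emph{reduced Koszul map}, which takes invariant symmetric bilinear forms to $H^3(\g)$, is zero (Proposition~\ref{prop:koszul}). Magnin \cite{Magnin} checked this vanishing for nilpotent Lie algebras of dimension $\leq7$. Cornulier \cite{Cornulier} proved it for nilpotent Lie algebras of dimension $\leq9$ and for solvable ones of dimension $\leq8$, the latter bound being optimal. He also found the first nilpotent counterexample, which has dimension $12$ and step $7$. He left open whether the reduced Koszul map vanishes on all $3$-step nilpotent Lie algebras, or equivalently on all metabelian ones.

In this paper we find the exact threshold in dimension for each bound on the step. Define $N(s)$ by
\begin{equation}\label{eq:N}
\begin{array}{c|cccc}
s & 1,2 & 3,4 & 5,6 & \geq 7\\ \hline
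N(s) & \infty & 14 & 13 & 12
\end{array}
\end{equation}
We prove that every nilpotent Lie algebra of step $\leq s$ and dimension $<N(s)$ is $T^*$-solitary, and that in each dimension $n\geq N(s)$ there is an irreducible nilpotent Lie algebra of step $\leq s$ with a nonsolitary ad-invariant metric (Theorem~\ref{thm:main}). The value $N(2)=\infty$ and the inequality $N(7)\leq12$ are the known results just recalled. In particular, the least dimension of a nilpotent Lie algebra which is not $T^*$-solitary is $12$, and the least step is $3$. Among metabelian Lie algebras the least dimension is $14$ (Corollary~\ref{cor:metabelian}).

The proof uses neither a classification of ad-invariant metrics nor computer calculations. We write $\g$ as a quadratic extension of $\ml=\g/\mj$ in the sense of Kath and Olbrich \cite{KO}, but in place of their canonical ideal we usually take $\mj$ to be a maximal abelian ideal. This leaves few possibilities for the extension. The obstruction to being solitary is then represented by a $3$-form on a small quotient of $\g$, and we show that it vanishes by means of derivations and gradings of $\ml$. The use of gradings for this purpose comes from \cite{Cornulier} and \cite[Section 4]{CBR}.

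\smallskip

The paper is organized as follows. Section~\ref{sec:cartan} states the solitary condition in terms of the Cartan form. Section~\ref{sec:ideals} develops the criteria for this form to be exact. Section~\ref{sec:codim} applies them to ideals of small codimension, and settles dimension $11$. Section~\ref{sec:step} treats dimensions $12$ and $13$ in low step. Section~\ref{sec:sharp} contains the counterexamples and the main theorem.

\section{The solitary condition and the Cartan form}\label{sec:cartan}
This section translates the problem into cohomology, and records what we need about central series.

Lie algebras are finite-dimensional, and a \emph{metric Lie algebra} is a Lie algebra with an ad-invariant metric. We write $\g^1=\g$, $\g^{k+1}=[\g,\g^k]$ for the lower central series and $\mz_1\subset\mz_2\subset\dotsb$ for the upper one; $\g$ has step $s$ if $\g^{s+1}=0\neq\g^s$. We abbreviate $e^i\wedge e^j$ to $e^{ij}$, and so on. An expression such as $(0,0,e^{12})$ lists the Chevalley--Eilenberg differentials of a basis $e^1,e^2,\dotsc$ of the dual of a Lie algebra; the dual basis is $e_1,e_2,\dotsc$. Angle brackets denote linear span.

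The \emph{Cartan form} of an invariant symmetric bilinear form $B$, possibly degenerate, is the closed $3$-form
\[\Theta_B(X,Y,Z)=-B([X,Y],Z).\]
Up to sign and transposition, the reduced Koszul map is $B\mapsto[\Theta_B]\in H^3(\g)$. According to \cite[Definition 5.2]{CBR}, $\g$ is $T^*$-solitary if every such $B$ has the form $B(X,Y)=D(X,Y)+D(Y,X)$, where $D$ is a bilinear form satisfying
\begin{equation}\label{eq:der}
D([X,Y],Z)-D(X,[Y,Z])+D(Y,[X,Z])=0.
\end{equation}
The following is contained in exact sequences of Pirashvili \cite{Pirashvili} and of Neeb and Wagemann \cite{NW}.

\begin{proposition}\label{prop:koszul}
A Lie algebra is $T^*$-solitary if and only if $\Theta_B$ is exact for every invariant symmetric bilinear form $B$.
\end{proposition}
\begin{proof}
Write $2D=B+\omega$, with $\omega$ a $2$-form. The left-hand side of~\eqref{eq:der} equals $\Theta_B$ when $D$ is replaced by $B$, and $-d\omega$ when $D$ is replaced by $\omega$. So~\eqref{eq:der} is equivalent to $\Theta_B=d\omega$.
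\end{proof}

\begin{remark}\label{rk:reduction}
The kernel of $B$ is an ideal, and $\Theta_B$ is the pull-back of the Cartan form of an ad-invariant metric on the quotient. Moreover, exactness is not affected by complexification. Thus, to prove that all nilpotent Lie algebras of dimension $\leq n$ and step $\leq s$ are $T^*$-solitary, it suffices to prove that $\Theta_g$ is exact for every complex metric Lie algebra $(\g,g)$ within the same bounds.
\end{remark}

Let $(\g,g)$ be a nilpotent metric Lie algebra of step $s$. By ad-invariance $\mz_k=(\g^{k+1})^\perp$. Since $\g^j\subset\mz_{i-1}$ if and only if $\g^{i+j-1}=0$, we have
\begin{equation}\label{eq:series}
\g^i\perp\g^j\iff i+j>s+1,\qquad\qquad \g^k\text{ is abelian}\iff 2k>s.
\end{equation}

\begin{lemma}\label{lemma:six}
A nilpotent metric Lie algebra of step exactly $6$ has dimension at least $14$.
\end{lemma}
\begin{proof}
Put $\mk=\g/\mz_3$. Since $\g^4$ is isotropic, $\dim\g\geq2\dim\g^4=2\dim\mk$. As $\g^4\not\perp\g^3$, the skew-symmetric forms
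\[F_X(P,P')=g([X,P],P'),\qquad X\in\g,\quad P,P'\in\g^3,\]
are not all zero. They contain $\g^3\cap\mz_3$ in their kernel, so $\dim\mk^3\geq2$.

Suppose that $\mk^2/\mk^3$ is spanned by the image of one element $Z\in\g^2$. Then $\g^3=[\g,Z]+\g^3\cap\mz_3$, so the trilinear form $T(X,Y,Y')=F_X([Y,Z],[Y',Z])$ is nonzero. It is skew-symmetric in $Y,Y'$. On the other hand,
\[T(X,Y,Y')-T(Y,X,Y')=g([[X,Y],Z],[Y',Z])=0,\]
because $[[X,Y],Z]\in[\g^3+\mz_3,\g^2]\subset\g^5+\mz_1$ is orthogonal to $\g^3$. These two symmetries force $T=0$, a contradiction. Therefore $\dim\mk^2/\mk^3\geq2$, which requires $\dim\mk/\mk^2\geq3$, and so $\dim\mk\geq7$.
\end{proof}

\section{Abelian ideals and exactness}\label{sec:ideals}
In this section we replace the Cartan form by a form on a quotient, and give criteria for it to be exact. Until the end of Section~\ref{sec:step}, $(\g,g)$ is a complex nilpotent metric Lie algebra of dimension $n$, and $\Theta=\Theta_g$. A $3$-form will be called \emph{trivial} if it is exact on $\g$.

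Fix an abelian ideal $\mj$ with $\mj^\perp\subset\mj$, and set
\[\ml=\g/\mj,\qquad \mh=\g/\mj^\perp,\qquad m=\dim\ml.\]
Choose a basis $\{e^k\}$ of $\ml^*$, and extend it to bases $\{e^k,u^i\}$ of $\mh^*$ and $\{e^k,u^i,y_k\}$ of $\g^*$ so that
\[g=\sum (e^k\otimes y_k+y_k\otimes e^k)+\sum q_{ij}u^i\otimes u^j.\]
Every $1$-form $\xi$ satisfies $d\xi=\xi^\sharp\hook\Theta$, where $\xi^\sharp$ is the vector dual to $\xi$ under $g$; in particular $dy_k=e_k\hook\Theta$. Since $\mj$ is abelian, $\Theta$ vanishes when two arguments lie in $\mj$. Hence
\begin{equation}\label{eq:Theta}
\Theta=\sum y_k\wedge de^k+\sum q_{ij}u^i\wedge\alpha_j+\gamma,\qquad \alpha_j=du^j\in\Lambda^2\ml^*,\quad\gamma\in\Lambda^3\ml^*.
\end{equation}
This is the description of $\g$ as a quadratic extension \cite{KO}. Define a $3$-form on $\mh$ by
\[\Psi=\tfrac12\sum q_{ij}u^i\wedge\alpha_j+\gamma.\]
We let derivations act on forms: a derivation of $\mh$ is an endomorphism of $\mh^*$ whose extension to $\Lambda\mh^*$ by the Leibniz rule commutes with $d$, and likewise for $\ml$.

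\begin{proposition}\label{prop:Psi}
The form $\Theta+2\Psi$ is trivial; in particular $\Psi$ is closed. Moreover, $D\Psi$ is trivial for every derivation $D$ of $\mh$ that preserves $\ml^*$.
\end{proposition}
\begin{proof}
Let $T$ be an endomorphism of $\ml^*$, extended by the Leibniz rule. From $dy_k=e_k\hook\Theta$ we obtain
\begin{equation}\label{eq:T}
d\Bigl(\sum y_k\wedge Te^k\Bigr)=\sum y_k\wedge(Tde^k-dTe^k)+\sum q_{ij}u^i\wedge T\alpha_j+T\gamma.
\end{equation}
For $T=\id$ the right-hand side is $\Theta+2\Psi$. For $T=D|_{\ml^*}$ the first sum vanishes, and what remains equals $D\Psi-\frac12d(\sum q_{ij}u^i\wedge Du^j)$.
\end{proof}

Our goal is therefore to prove that $\Psi$ is trivial. We will only use the second statement of Proposition~\ref{prop:Psi}, so we are free to multiply $\Psi$ by a nonzero constant and to add to it exact forms of $\mh$.

Let $A\subset H^2(\ml)$ be the span of the classes of the $\alpha_i$, and let $r=\dim A$. Replace the $u^i$ by linear combinations of themselves and the $e^k$, so that $\alpha_1,\dotsc,\alpha_r$ are any chosen representatives of a basis of $A$, and $du^i=0$ for $i>r$. By the identity
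\begin{equation}\label{eq:parts}
u^i\wedge d\tau=\alpha_i\wedge\tau-d(u^i\wedge\tau),
\end{equation}
up to exact forms of $\mh$ this only modifies $\gamma$, and the terms of $\Psi$ with an index greater than $r$ can be dropped. Thus we can assume
\begin{equation}\label{eq:Psi}
\Psi=\tfrac12\sum_{i,j=1}^r q_{ij}u^i\wedge\alpha_j+\gamma,\qquad d\gamma=-\tfrac12\sum_{i,j=1}^r q_{ij}\,\alpha_i\wedge\alpha_j.
\end{equation}
From now on $q$ denotes this $r\times r$ matrix; it represents the tensor $\sum q_{ij}[\alpha_i]\otimes[\alpha_j]\in S^2A$. It is a principal submatrix of a nondegenerate symmetric matrix of order $n-2m$, so
\begin{equation}\label{eq:dim}
n\geq 2m+2r-\rk q.
\end{equation}
We write $\equiv$ for equality of $3$-forms on $\ml$ modulo exact forms of $\ml$ and products $\alpha_i\wedge\xi$, with $\xi\in\ml^*$ closed. All of these are exact on $\mh$, so $\gamma$ only matters up to $\equiv$. The closed $3$-forms modulo $\equiv$ form the space
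\[K=H^3(\ml)\big/\bigl(A\wedge H^1(\ml)\bigr).\]

We call $(w_1,\dotsc,w_m;\ell)$, with $\ell\neq0$, a system of \emph{adapted weights} if the following hold when $e^k$ is given weight $w_k$: the differential of $\ml$ preserves weights, each $\alpha_i$ is homogeneous, and the weights of $\alpha_i$ and $\alpha_j$ add up to $\ell$ whenever $q_{ij}\neq0$. In this case $K$ is graded, and by~\eqref{eq:Psi} the components of $\gamma$ of weight other than $\ell$ are closed.

\begin{lemma}\label{lemma:rules}
\begin{enumerate}[label=(\roman*)]
\item\label{it:delta} Let $D$ be a derivation of $\ml$ such that $D\alpha_i=d\tau_i$ with $\tau_i\in\ml^*$ for all $i$. Then the form
\[\delta(D)=D\gamma+\sum q_{ij}\tau_i\wedge\alpha_j\]
is trivial.
\item\label{it:weights} Given adapted weights, if each component of $\gamma$ of weight other than $\ell$ is trivial, then $\Psi$ is trivial.
\item\label{it:lower} Given adapted weights, let $\gamma_0$ be the component of $\gamma$ of weight $\ell$, and put $\delta_0(D)=D\gamma_0+\sum q_{ij}\tau_i\wedge\alpha_j$. Suppose that $K$ is spanned by elements of weight $\ell$ and by classes $\delta_0(D)$, where $D$ and the $\tau_i$ are as in~\ref{it:delta} and homogeneous, and $D$ lowers weights. Then $\Psi$ is trivial.
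\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{it:delta}, extend $D$ to $\mh$ by $Du^i=\tau_i$ for $i\leq r$ and $Du^i=0$ for $i>r$. By~\eqref{eq:parts}, $D\Psi-\delta(D)$ is exact, and Proposition~\ref{prop:Psi} applies.

For~\ref{it:weights}, give $u^i$ the weight of $\alpha_i$ for $i\leq r$, and weight zero for $i>r$. If $D$ is multiplication by the weight, then $D\Psi=\ell\Psi+\sum_k(k-\ell)\gamma_k$, where $\gamma_k$ is the component of weight $k$.

For~\ref{it:lower}, we can assume that $\gamma-\gamma_0$ only involves weights less than $\ell$. Then $\delta(D)-\delta_0(D)=D(\gamma-\gamma_0)$ is closed, and only involves weights less than that of $\delta_0(D)$. By~\ref{it:delta} and induction on the weight, all closed $3$-forms on $\ml$ of weight less than $\ell$ are trivial. Now use~\ref{it:weights}.
\end{proof}

We will say that a system of weights \emph{applies} if it is adapted and satisfies the hypothesis of~\ref{it:weights}; this ends the case under consideration. We denote by $E_{ij}$ the endomorphism of $\ml^*$ that maps $e^i$ to $e^j$ and the other basis elements to zero. To \emph{use} a derivation $D$ means to change the basis by $\exp tD$ for a suitable $t$.

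\begin{lemma}\label{lemma:maximal}
Let $\mj$ be a maximal abelian ideal of $\g$. Then $\mj^\perp\subset\mj$, and
\begin{equation}\label{eq:M}
\text{no nonzero central element $Z\in\ml$ satisfies $Z\hook\alpha_i=0$ for all $i$.}\tag{M}
\end{equation}
In particular, if $\g$ is not abelian then $r\geq1$ and $n\geq2m+1$.
\end{lemma}
\begin{proof}
The centralizer of $\mj$ is an ideal. If it were larger than $\mj$, by nilpotency it would contain an element $Z\notin\mj$ which is central modulo $\mj$, and $\mj+\C Z$ would be an abelian ideal. So $\mj$ is its own centralizer. As $g([\mj^\perp,\mj],\g)=g(\mj^\perp,[\mj,\g])=0$, we get $\mj^\perp\subset\mj$.

Let $Z\in\Span{e_1,\dotsc,e_m}$ be central modulo $\mj$, with $Z\hook\alpha_i=0$ for all $i$. This condition only depends on $A$, since $Z\hook de^k=0$. By~\eqref{eq:Theta}, $Z\hook\Theta$ lies in $\Lambda^2\ml^*$. Thus $Z$ centralizes $\mj$, and so $Z=0$.
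\end{proof}

\section{Abelian ideals of small codimension}\label{sec:codim}
In this section $\mj$ is a maximal abelian ideal, and there is no restriction on the step. We use the classification of nilpotent Lie algebras of dimension $\leq5$ (see \cite{deGraaf}).

\begin{proposition}\label{prop:four}
If $m\leq4$, then $\Theta$ is exact.
\end{proposition}
\begin{proof}
We can assume that $\g$ is not abelian, so $A\neq0$. All $3$-forms on $\ml$ are closed, so $\sum q_{ij}\alpha_i\wedge\alpha_j=0$.

\case{Case $\ml$ abelian.} If $K=0$, the weights $(1,\dotsc,1;4)$ apply. Otherwise $m=4$, and by duality some nonzero $1$-form, say $e^1$, satisfies $e^1\wedge A=0$. By~\eqref{eq:M}, $A=e^1\wedge\ml^*$. Then $K=\Span{e^{234}}$, and $(1,2,2,2;6)$ applies.

\case{Case $\ml=(0,0,e^{12})$.} Here $K=0$, and $(1,1,2;6)$ applies.

\case{Case $\ml=(0,0,0,e^{12})$.} We have $H^2=\Span{e^{13},e^{14},e^{23},e^{24}}$ and $H^3=\Span{e^{124},e^{134},e^{234}}$. If all $3$-forms on $\ml$ are trivial, $(1,1,2,2;6)$ applies; assume otherwise. If $A$ contains $\xi\wedge e^4+\xi'\wedge e^3$ with $\xi\neq0$, then $e^{124}\equiv0\equiv\xi\wedge e^{34}$. Such an element exists by~\eqref{eq:M}, and all the forms $\xi$ that occur must be proportional. So we can assume
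\[\alpha_i=\lambda_ie^{23}+\mu_ie^{13}+\nu_ie^{14},\qquad\gamma=ce^{234},\]
where $e^{124}\equiv e^{134}\equiv0$ and $e^{234}$ is not trivial. Regarding $q$ as a bilinear form on $\C^r$, we have $q(\nu,\lambda)=0$ and
\[\delta(E_{31})\equiv-q(\lambda,\lambda)e^{234},\qquad\delta(E_{32})\equiv q(\mu,\lambda)e^{234}.\]
Since $\lambda,\mu,\nu$ span $\C^r$, it follows that $q(\cdot,\lambda)=0$. In other words, $q$ represents an element of $S^2A_0$, where $A_0=A\cap\Span{e^{13},e^{14}}$. Using $E_{21}$, we can assume that $A=A_0$ or $A=A_0\oplus\Span{e^{23}+pe^{14}}$. If $A_0\subset\Span{e^{13}}$, then $(2,3,4,5;12)$ applies. Otherwise we can also arrange $p=0$, and $(1,2,3,3;8)$ applies.

\case{Case $\ml=(0,0,e^{12},e^{13})$.} We have $H^2=\Span{e^{14},e^{23}}$ and $\gamma=c_1e^{134}+c_2e^{234}$. Suppose that $A=\Span{e^{14}+pe^{23}}$ with $p\neq0$. Then $q=0$ and $\delta(E_{21})=c_2e^{134}$, so $(1,2,3,4;9)$ applies if $c_2\neq0$, and $(1,2,3,4;8)$ applies if $c_2=0$.

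Otherwise, by~\eqref{eq:M}, we can take $\alpha_1=e^{14}$ and, if $r=2$, $\alpha_2=e^{23}$; then $q_{12}=0$. Put $q_{22}=0$ if $r=1$. If $q_{11}=0$, then $(1,1,2,3;6)$ applies. If $q_{11}\neq0$, the relations
\[\delta(E_{42})\equiv-q_{11}e^{134},\qquad\delta(E_{21})=q_{22}e^{234}+c_2e^{134}\]
show that $(1,2,3,4;10)$ applies when $q_{22}\neq0$, and $(1,3,4,5;12)$ applies when $q_{22}=0$.
\end{proof}

The nonabelian nilpotent Lie algebras of dimension $5$ are listed in Table~\ref{tbl:five}, with the cohomology that we need. By Poincar\'e duality, a $4$-form on any of them is exact if and only if its product with every closed $1$-form is zero.

\begin{table}[thp]
\centering\small
\caption{\label{tbl:five}Nonabelian nilpotent Lie algebras of dimension $5$. Equalities hold in cohomology.}
\smallskip
\begin{tabular}{LLL}
\toprule
\ml & \text{basis of }H^2 & \text{basis of }H^3\\
\midrule
\ml_1=(0,0,0,0,e^{12}) & e^{13},e^{14},e^{23},e^{24},e^{34},e^{15},e^{25} & e^{125},e^{134},e^{234},e^{135},e^{145},e^{235},e^{245}\\
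\ml_2=(0,0,0,0,e^{12}+e^{34}) & e^{12},e^{13},e^{14},e^{23},e^{24} & \text{not needed}\\
\ml_3=(0,0,0,e^{12},e^{13}) & e^{23},e^{14},e^{15},e^{24},e^{25}+e^{34},e^{35} & e^{124},\ e^{125}=e^{134},\ e^{135},e^{145},e^{234},e^{235}\\
\ml_4=(0,0,0,e^{12},e^{14}) & e^{13},e^{23},e^{24},e^{15} & e^{135},e^{145},e^{234},e^{245}\\
\ml_5=(0,0,0,e^{12},e^{14}+e^{23}) & e^{13},e^{23},e^{24},e^{15}-e^{34} & \text{not needed}\\
\ml_6=(0,0,e^{12},e^{13},e^{23}) & e^{14},e^{15}+e^{24},e^{25} & e^{134},\ e^{135}=e^{234},\ e^{235}\\
\ml_7=(0,0,e^{12},e^{13},e^{14}) & e^{23},e^{15},e^{25}-e^{34} & e^{125}=-e^{134},\ e^{145},\ e^{234}\\
\ml_8=(0,0,e^{12},e^{13},e^{14}+e^{23}) & e^{23},e^{15}+e^{24},e^{25}-e^{34} & e^{125}=-e^{134},\ e^{135}=e^{234},\ e^{145}-e^{235}\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:five}
If $m=5$, $r=1$ and $q\neq0$, then $\Theta$ is exact.
\end{proposition}
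\begin{proof}
The form $\alpha=\alpha_1$ satisfies~\eqref{eq:M}, and $\alpha\wedge\alpha$ is exact. We determine $\alpha$ up to automorphisms, scale and exact forms. Condition~\eqref{eq:M} excludes $\ml_2$ and the abelian Lie algebra. Three more Lie algebras are excluded as follows.
\begin{itemize}
\item On $\ml_1$, write $\alpha=\xi\wedge e^5+\beta$, with $\xi\neq0$ by~\eqref{eq:M}. Exactness of $\alpha\wedge\alpha$ gives $\xi\wedge\beta=0$. So $\alpha$ is decomposable, and its $3$-dimensional kernel meets the $3$-dimensional center.
\item On $\ml_3$, write $\alpha=e^4\wedge\xi+e^5\wedge\xi'+pe^{23}$. By~\eqref{eq:M}, $\xi$ and $\xi'$ are independent. Then $\alpha\wedge\alpha$ contains the term $-2e^{45}\wedge\xi\wedge\xi'$, and is not exact.
\item On $\ml_5$, $\alpha$ must involve $e^{15}-e^{34}$, so $\alpha\wedge\alpha$ involves $e^{1345}$, and is not exact.
\end{itemize}
On $\ml_4$, $\alpha$ must involve $e^{15}$. It cannot also involve $e^{24}$, because $e^{1245}$ is not exact. Using $E_{53}$ we remove $e^{13}$; by~\eqref{eq:M} and rescaling, $\alpha=e^{15}+e^{23}$.

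On $\ml_6$, the group $\GL(2)$ acts on $H^2$ as on binary quadratic forms, up to a character. Condition~\eqref{eq:M} says that $\alpha$ corresponds to a nondegenerate one, so $\alpha=e^{15}+e^{24}$.

On $\ml_7$ and $\ml_8$, $\alpha$ does not involve $e^{25}-e^{34}$, because $e^{2345}$ is not exact. By~\eqref{eq:M}, on $\ml_7$ we are left with $e^{15}$ and $e^{15}+e^{23}$. On $\ml_8$ we have $\alpha=e^{15}+e^{24}+pe^{23}$, and we remove $p$ using $E_{21}+E_{54}$.

Rescale $\Psi$ so that $q=1$. For each of the five cases, Table~\ref{tbl:one} gives adapted weights, the general solution $\gamma_0$ of~\eqref{eq:Psi} of weight $\ell$, a basis of $K$, and enough values of $\delta_0$ for Lemma~\ref{lemma:rules}\ref{it:lower} to apply. For instance, in the first case $E_{31}\alpha=-e^{12}=d(-e^4)$, so
\[\delta_0(E_{31})=E_{31}e^{345}-e^4\wedge(e^{15}+e^{23})=2e^{145}-e^{234}.\qedhere\]
\end{proof}

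\begin{table}[thp]
\centering\small
\caption{\label{tbl:one}The case $m=5$, $r=1$, $q=1$. The forms $\gamma_0$ and $\delta_0(D)$ are given up to $\equiv$, and $c\in\C$.}
\smallskip
\begin{tabular}{LLLLLLL}
\toprule
\ml & \alpha_1 & \text{weights} & \gamma_0 & \text{basis of }K & D & \delta_0(D)\\
\midrule
\ml_4 & e^{15}+e^{23} & (1,2,3,3,4;10) & e^{345} & e^{145},e^{234},e^{245} & E_{31} & 2e^{145}-e^{234}\\
&&&&& E_{52} & 2e^{234}-e^{145}\\
&&&&& E_{32} & e^{245}\\ \addlinespace
\ml_6 & e^{15}+e^{24} & (1,1,2,3,3;8) & -e^{345} & e^{134},e^{234},e^{235} & E_{51} & -e^{134}\\
&&&&& E_{52} & -3e^{234}\\
&&&&& E_{42} & e^{235}\\ \addlinespace
\ml_7 & e^{15} & (1,5,6,7,8;18) & ce^{234} & e^{145},e^{234} & E_{42}+E_{53} & -e^{145}\\ \addlinespace
\ml_7 & e^{15}+e^{23} & (1,3,4,5,6;14) & -e^{245} & e^{145},e^{234} & E_{21} & e^{234}-2e^{145}\\
&&&&& E_{42}+E_{53} & 2e^{234}-e^{145}\\ \addlinespace
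\ml_8 & e^{15}+e^{24} & (1,2,3,4,5;12) & -e^{345} & e^{234},e^{145}-e^{235} & E_{52} & -3e^{234}\\
&&&&& E_{42}+E_{53} & e^{235}-e^{145}\\
\bottomrule
\end{tabular}
\end{table}

\begin{corollary}\label{cor:eleven}
If $n\leq11$, then $\Theta$ is exact.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemma:maximal}, $m\leq5$. If $m=5$, then~\eqref{eq:dim} forces $r=1$ and $q\neq0$.
\end{proof}

\section{Lie algebras of small step}\label{sec:step}
We now go beyond dimension $11$, treating the steps $3$, $4$ and $5$ in turn. In each case~\eqref{eq:series} allows us to choose $\mj$ so that $\ml$ has step at most two.

\subsection{Step three}
\begin{proposition}\label{prop:step3}
If $\g$ has step $\leq3$ and $n\leq13$, then $\Theta$ is exact.
\end{proposition}
\begin{proof}
Let $\mj$ be a maximal abelian ideal containing $\g^2$. Then $\ml$ is abelian and $\sum q_{ij}\alpha_i\wedge\alpha_j=0$. Condition~\eqref{eq:M} says that $A\not\subset\Lambda^2V$ for every hyperplane $V\subset\ml^*$. If $m=6$, then $r=1$ and $q\neq0$ by~\eqref{eq:dim}, so $\alpha_1$ is decomposable, against~\eqref{eq:M}. By Proposition~\ref{prop:four} we can thus assume $m=5$. Then $r\leq3$, and $q$ is nondegenerate if $r=3$.

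If $K=0$, the weights $(1,1,1,1,1;4)$ apply. The wedge product identifies $K^*$ with
\[\{\eta\in\Lambda^2\ml^*\mid\eta\wedge A=0\}.\]
Every such $\eta$ is decomposable, because $(e^{12}+e^{34})\wedge A=0$ would give $A\subset\Lambda^2\Span{e^1,\dotsc,e^4}$.

\case{Case $\dim K=1$.} Take $K^*=\Span{e^{12}}$, and put $U=\Span{e^1,e^2}$, $W=\Span{e^3,e^4,e^5}$. Then $K=\Span{e^{345}}$ and $A\subset\Span{e^{12}}\oplus(U\wedge W)$. If $e^{12}\notin A$, the components of the $\alpha_i$ in $U\wedge W$ are independent. Adding elements of $U$ to $e^3,e^4,e^5$, we can then achieve $A\subset U\wedge W$, and $(1,1,2,2,2;6)$ applies.

Suppose that $A=\Span{e^{12}}\oplus A'$ with $A'\subset U\wedge W$. By~\eqref{eq:M}, the contraction map $W^*\to (A')^*\otimes U$ is injective. So $\dim A'=2$ and $r=3$. The image is a hyperplane in a space of $2\times2$ matrices, and there are two such hyperplanes up to change of bases. Accordingly, $A'$ is $\Span{e^{13},e^{14}+e^{25}}$ or $\Span{e^{13}+e^{24},e^{14}+e^{25}}$. In the first case $e^{15}\in K^*$, a contradiction. In the second, the wedge product is injective on $S^2A'$, whilst $e^{12}\wedge A=0$. So $q$ has a zero block of order two, and is degenerate, again a contradiction.

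\case{Case $\dim K\geq2$.} Since all its elements are decomposable, we can assume that $K^*$ contains $e^{12}$ and $e^{13}$. Then $A\subset (e^1\wedge\ml^*)\oplus\Span{e^{23}}$. As $r\leq3$, condition~\eqref{eq:M} rules out $A\subset e^1\wedge\ml^*$. Thus
\[A=(e^1\wedge B)\oplus\Span{e^{23}+e^1\wedge w},\]
where $\dim B\leq2$, and $B$ and $w$ together span $\ml^*$ modulo $\Span{e^1,e^2,e^3}$. If $B$ alone does so, we can remove $w$ using $E_{21}$ and $E_{31}$; otherwise we can take $w=e^5$. Hence, in a suitable basis, $A$ is one of
\[\Span{e^{14},e^{15},e^{23}},\qquad\Span{e^{14},e^{15}+e^{23}},\qquad\Span{e^{14},e^{12},e^{15}+e^{23}}.\]
In each case $K=\Span{e^{245},e^{345}}$. In the first two, $(1,2,2,3,3;8)$ applies. In the third, let $\alpha_1,\alpha_2,\alpha_3$ be the displayed basis. By~\eqref{eq:Psi} we have $q_{13}=q_{33}=0$, so $q_{11}q_{23}\neq0$. Using $E_{42}$ and $E_{52}$, which add multiples of $\alpha_2$ to $\alpha_1$ and $\alpha_3$, we make $q_{12}=q_{22}=0$. Then $(3,5,5,6,7;18)$ applies.
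\end{proof}

\subsection{Step four}
\begin{proposition}\label{prop:step4}
If $\g$ has step $4$ and $n\leq13$, then $\Theta$ is exact.
\end{proposition}
\begin{proof}
Here we take $\mj=\mz_1+(\mz_2\cap\g^2)$, which is not maximal. It is centralized by $\g^2$, hence abelian, and $\mj^\perp=\g^2\cap(\g^3+\mz_1)$ satisfies $\g^3\subset\mj^\perp\subset\mj$. By~\eqref{eq:series}, $\g^2$ is not abelian; therefore $\dim\ml^2\geq2$, and $\mj$ is smaller than its centralizer. If $m\leq5$, a maximal abelian ideal containing $\mj$ has codimension $\leq4$, and Proposition~\ref{prop:four} applies. So we can assume $m=6$; then $\dim\ml^2$ is $2$ or $3$.

Let $V\subset\ml^*$ be the space of closed $1$-forms. Since $\mh^3=0$, the $de^k$ and the $\alpha_i$ lie in $\Lambda^2V$. Hence $\gamma$ agrees with $\Theta$ on $\g\times\g^2\times\g^2$, where it is nonzero. This is not affected by the normalizations of Section~\ref{sec:ideals}, which only add to $\gamma$ elements of $\ml^*\wedge\Lambda^2V$.

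\case{Case $\dim\ml^2=3$.} Then $\ml$ is the free $2$-step nilpotent Lie algebra on three generators, and $r=0$. Write $z^i=e^{i+3}$, with $dz^i=e^{jk}$ for each cyclic permutation $(i,j,k)$ of $(1,2,3)$. Put
\[P_{ai}=e^a\wedge z^j\wedge z^k,\qquad Q_{ab}=z^a\wedge dz^b;\]
then $Q_{ab}\equiv Q_{ba}$. Every class in $H^3(\ml)$ is represented by $\sum p_{ab}P_{ab}+\sum c_{ab}Q_{ab}$, with $p$ and $c$ symmetric. Acting with $\GL(3)$, we can assume that $p$ is diagonal, with its nonzero entries first; $p\neq0$ by the above. The derivations $z^1\mapsto e^2$ and $z^1\mapsto e^1$ show that
\[p_{33}Q_{12}\qquad\text{and}\qquad p_{22}Q_{33}+p_{33}Q_{22}\]
are trivial, and the same holds after cyclic permutations of the indices.

If $\rk p=3$, all the $Q_{ab}$ are trivial, and $(1,1,1,2,2,2;5)$ applies. If $\rk p=2$, then $Q_{13},Q_{23},Q_{33}$ are trivial, and $(1,1,2,3,3,2;6)$ applies. If $\rk p=1$, then $Q_{22},Q_{23},Q_{33}$ are trivial, and $(1,2,2,4,3,3;7)$ applies provided $c_{11}=0$. If $c_{11}\neq0$, we use $E_{21}$ and $E_{31}$, suitably extended to the $z^i$. They fix $P_{11}$ and add multiples of $z^2,z^3$ to $z^1$, so we can make $c_{12}=c_{13}=0$. Then $(2,3,3,6,5,5;12)$ applies.

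\case{Case $\dim\ml^2=2$.} Let $e^4,e^5$ span a complement of $V$. Then $\gamma$ contains a term $\xi\wedge e^{45}$ with $0\neq\xi\in V$, and $d\gamma\in\Lambda^4V$ gives $\xi\wedge de^4=\xi\wedge de^5=0$. So we can assume
\[\ml=(0,0,0,e^{12},e^{13},0),\qquad\xi=e^1.\]
By~\eqref{eq:dim}, either $r=0$, in which case we put $\alpha=0$, or $r=1$ and we can take $q=1$, $\alpha=\alpha_1$. Write $\alpha=pe^{23}+te^{16}+w\wedge e^6$ with $w\in\Span{e^2,e^3}$. The group $\SL(2)$ acts simultaneously on $\Span{e^2,e^3}$ and $\Span{e^4,e^5}$. If $w\neq0$ we can assume $w=e^2$, and then $\alpha=e^{26}$, using $E_{21}$ and $E_{63}$. Adding elements of $V$ to $e^4$ and $e^5$, we absorb in $e^{145}$ the other terms of $\gamma$ that are divisible by $e^1$, up to the exact forms $e^{123},e^{126},e^{136}$. Thus
\[\gamma=e^{145}+\beta\wedge e^6+c_1e^{234}+c_2e^{235}+c_3e^{236},\qquad\beta\in\Span{e^{24},e^{25},e^{34},e^{35}}.\]
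Let $F=\Span{e^{124},e^{125},e^{134},e^{135},e^{146},e^{156}}$. Computing $\delta(E_{4j})$ and $\delta(E_{5j})$ for $j=2,3,6$, we see that
\begin{equation}\label{eq:F}
\text{if $e^{236}$ is trivial, then all elements of $F$ are trivial.}
\end{equation}

(a) Let $\alpha=pe^{23}+te^{16}$ with $p\neq0$. Then $e^{236}\equiv0$. Modulo $F$, we have $\delta(E_{21})\equiv p^2e^{235}$ and $\delta(E_{31})\equiv-p^2e^{234}$. By~\eqref{eq:F}, the weights $(2,3,3,5,5,4;12)$ apply.

In the remaining cases $\alpha\wedge\alpha=0$, so $\beta$ is closed: $\beta=b_1e^{24}+b_2(e^{25}+e^{34})+b_3e^{35}$.

(b) Let $\alpha=e^{26}$. Again $e^{236}\equiv0$. Modulo $F$,
\begin{gather*}
\delta(E_{61})\equiv e^{246},\qquad\delta(E_{62})\equiv b_2e^{234}+b_3e^{235},\\
\delta(E_{32}+E_{54})\equiv2b_2e^{246}+b_3(e^{256}+e^{346})+c_2e^{234}.
\end{gather*}
If $b_3\neq0$, we make $b_2=0$ using $E_{32}+E_{54}$. Then $e^{235}$ is trivial, and $(3,6,7,9,10,5;22)$ applies. The same weights apply if $b_3=b_2=c_2=0$. Otherwise $b_3=0$ and $e^{234}$ is trivial, so $(1,1,2,2,3,2;6)$ applies.

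(c) Let $\alpha=te^{16}$, possibly zero. Acting with $\SL(2)$, we can assume that $\beta=b(e^{25}+e^{34})$ with $b\neq0$, or that $\beta=be^{24}$. In the first case
\[\delta(E_{61})\equiv2be^{125},\qquad\delta(E_{42})\equiv e^{125}-be^{236},\]
so $e^{236}$ is trivial. Modulo $F$, we have $\delta(E_{62})\equiv be^{234}$ and $\delta(E_{63})\equiv-be^{235}$. Hence $(2,3,3,5,5,4;12)$ applies.

Let $\beta=be^{24}$. If $c_2=0$, then $(1,2,3,3,4,3;8)$ applies; when $b=0$, we can arrange $c_2=0$ with $\SL(2)$. Finally, if $bc_2\neq0$, we make $c_1=0$ using $E_{32}+E_{54}$. Then
\[\delta(E_{21})\equiv be^{146}+c_2e^{135},\qquad\delta(E_{56})\equiv e^{146}+c_2e^{236},\qquad\delta(E_{43})\equiv e^{135}+be^{236}.\]
So $2bc_2e^{236}$ is trivial, and $(3,5,6,8,9,7;20)$ applies.
\end{proof}

\subsection{Step five}
When $r=2$ and $q$ is nondegenerate, we call $q$ \emph{diagonal} if $q_{12}=0$, and \emph{hyperbolic} if $q_{11}=q_{22}=0$. Rescaling $\Psi$, we then assume $q_{22}=1$ or $q_{12}=1$, respectively. Table~\ref{tbl:two} lists eight cases in which Lemma~\ref{lemma:rules}\ref{it:lower} shows that $\Psi$ is trivial.

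\begin{table}[thp]
\centering\small\setlength{\tabcolsep}{3pt}
\caption{\label{tbl:two}Cases with $m=5$, $r=2$, and $q$ diagonal (d) or hyperbolic (h). Conventions as in Table~\ref{tbl:one}.}
\smallskip
\begin{tabular}{rLLcLLLLL}
\toprule
& \ml & \alpha_1,\ \alpha_2 & $q$ & \text{weights} & \gamma_0 & \text{basis of }K & D & \delta_0(D)\\
\midrule
1) & \ml_1 & e^{15}+e^{23},\ e^{25}+e^{14} & h & (1,1,2,2,2;6) & -e^{345} & e^{145},e^{235} & E_{31} & -2e^{145}\\
&&&&&&& E_{42} & 2e^{235}\\ \addlinespace
2) & \ml_1 & e^{15},\ e^{13}+e^{24} & d & (1,1,2,2,2;6) & e^{345} & e^{235},e^{245} & E_{42} & -e^{235}\\
&&&&&&& E_{32} & 2e^{245}\\ \addlinespace
3) & \ml_3 & e^{24},\ e^{15} & d & (1,3,5,4,6;14) & ce^{235} & e^{145},e^{235} & E_{52} & -e^{145}\\ \addlinespace
4) & \ml_3 & e^{24},\ e^{15}+e^{23} & d & (1,2,3,3,4;10) & e^{345} & e^{145},e^{235} & E_{52} & -e^{145}\\
&&&&&&& E_{42} & -e^{235}\\ \addlinespace
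5) & \ml_3 & e^{24}+e^{15},\ e^{14}+e^{23} & h & (2,3,4,5,6;15) & e^{345} & e^{145},e^{234},e^{235} & E_{31} & 2e^{145}\\
&&&&&&& E_{52} & 2e^{234}\\
&&&&&&& E_{42} & -e^{145}-e^{235}\\ \addlinespace
6) & \ml_3 & e^{14},\ e^{15} & d & (1,3,3,4,4;10) & ce^{234}+c'e^{235} & e^{145},e^{234},e^{235} & E_{52} & -e^{145}\\ \addlinespace
7) & \ml_3 & e^{14},\ e^{15}+e^{23} & d & (1,2,2,3,3;8) & e^{345} & e^{145},e^{234},e^{235} & E_{31} & 2e^{145}-e^{234}\\
&&&&&&& E_{52} & 2e^{234}-e^{145}\\
&&&&&&& E_{42} & -e^{235}\\ \addlinespace
8) & \ml_3 & e^{14},\ e^{15}+e^{23} & h & (1,2,2,3,3;8) & e^{245} & e^{145},e^{234},e^{235} & E_{21} & 2e^{145}\\
&&&&&&& E_{42} & e^{234}-e^{145}\\
&&&&&&& E_{43} & 2e^{235}\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:step5}
If $\g$ has step $5$ and $n\leq12$, then $\Theta$ is exact.
\end{proposition}
\begin{proof}
Let $\mj$ be a maximal abelian ideal containing $\g^3$. By Proposition~\ref{prop:four} we can assume $m=5$. For $X,X'\in\g$ and $Z,Z'\in\g^2$ we have
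\[g([X,Z],[X',Z'])=\sum q_{ij}\alpha_i(X,Z)\alpha_j(X',Z'),\]
and this is not identically zero, by~\eqref{eq:series}. So $q\neq0$ and $\ml$ is not abelian. By~\eqref{eq:dim} and Proposition~\ref{prop:five}, we can assume that $r=2$ and $q$ is nondegenerate. The same formula shows that
\begin{equation}\label{eq:top}
\text{if $\alpha_2$ vanishes on $\ml\times\ml^2$, then $\alpha_1$ does not, and $q_{11}\neq0$.}
\end{equation}
Since $\ml^3=0$ and $\ml_2$ violates~\eqref{eq:M}, $\ml$ is $\ml_1$ or $\ml_3$. Row numbers below refer to Table~\ref{tbl:two}.

\case{Case $\ml=\ml_1$.} Write $\alpha_i=\xi_i\wedge e^5+\beta_i$, with $\xi_i\in\Span{e^1,e^2}$ and $\beta_i\in\Span{e^{13},e^{14},e^{23},e^{24},e^{34}}$. By~\eqref{eq:Psi}, $\sum q_{ij}\xi_i\wedge\beta_j=0$.

If $\xi_1,\xi_2$ are independent, we can assume that $q$ is hyperbolic and $\xi_i=e^i$. Then $e^1\wedge\beta_2+e^2\wedge\beta_1=0$, that is,
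\[\alpha_1=e^1\wedge(e^5+w)+e^2\wedge w',\qquad\alpha_2=e^2\wedge(e^5+w)+e^1\wedge w'',\qquad w,w',w''\in\Span{e^3,e^4}.\]
By~\eqref{eq:M}, $w'$ and $w''$ are independent, and we obtain row 1.

Otherwise we can assume $\xi_2=0$. By~\eqref{eq:top} we can take $\xi_1=e^1$ and, adding to $\alpha_1$ a multiple of $\alpha_2$, make $q$ diagonal. Then $e^1\wedge\beta_1=0$, so $\alpha_1=e^{15}$ after changing $e^5$. If $\alpha_2$ involves $e^{34}$, we can reduce it to $e^{34}$ by changing $e^3$ and $e^4$. Then $K=\Span{e^{235},e^{245}}$, and $(1,4,3,3,5;12)$ applies. If not, by~\eqref{eq:M} we can assume $\alpha_2=e^{13}+e^{24}$, which is row 2.

\case{Case $\ml=\ml_3$.} We have $e^{23}\notin A$. Indeed, the product of $e^{23}$ with any closed $2$-form is exact. So if $\alpha_2=e^{23}$, then $\alpha_1\wedge\alpha_1$ is exact by~\eqref{eq:top}, which contradicts~\eqref{eq:M} as in the proof of Proposition~\ref{prop:five}.

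Let $\bar A$ be the projection of $A$ on $\Span{e^{24},e^{25}+e^{34},e^{35}}$ along $\Span{e^{14},e^{15},e^{23}}$. The group $\GL(2)$, acting simultaneously on $\Span{e^2,e^3}$ and $\Span{e^4,e^5}$, acts on the first space as on binary quadratic forms. Using $E_{21},E_{31}$ we can modify the coefficients of $e^{14},e^{15}$, and using $E_{43},E_{52},E_{53}$ those of $e^{23}$. Condition~\eqref{eq:Psi} requires that $\sum q_{ij}\alpha_i\wedge\alpha_j$ involve none of $e^{1245},e^{1345},e^{2345}$.

(a) Let $\dim\bar A=2$. There are two pencils of binary quadratic forms up to $\GL(2)$. For the first one we can assume
\[\alpha_1=e^{24}+pe^{15},\qquad\alpha_2=e^{35}+p'e^{14}.\]
The coefficient of $e^{2345}$ gives $q_{12}=0$, and the other two give $p=p'=0$. Then $K=\Span{e^{145},e^{125}}$; write $\gamma=c_1e^{145}+c_2e^{125}$. If $c_1=0$, then $(1,0,0,1,1;2)$ applies. Otherwise $\delta(E_{42})=c_1e^{125}$ shows that $(2,1,1,3,3;8)$ applies.

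For the second pencil we can assume
\[\alpha_1=e^{25}+e^{34},\qquad\alpha_2=e^{24}+pe^{14}+p'e^{15}.\]
The coefficient of $e^{2345}$ gives $q_{11}=0$, so $q_{12}\neq0$; the other two give $p'=p=0$. Using $E_{32}+E_{54}$, which maps $\alpha_1$ to $2\alpha_2$, we make $q$ hyperbolic. Then $K=\Span{e^{145},e^{135}}$, and $(2,1,3,3,5;10)$ applies.

(b) Let $\dim\bar A=1$, and take $\alpha_2=p_1e^{14}+p_2e^{15}+pe^{23}$, with $(p_1,p_2)\neq(0,0)$. If $\bar A$ corresponds to a nondegenerate quadratic form, we can assume $\alpha_1=e^{25}+e^{34}$. Then $q_{11}=0$, and $\alpha_1\wedge\alpha_2$ must be exact, which is false. So we can assume $\bar A=\Span{e^{24}}$.

If $p_2\neq0$, we reduce to $\alpha_1=e^{24}$, $\alpha_2=e^{15}+pe^{23}$. The coefficient of $e^{1245}$ shows that $q$ is diagonal. After rescaling, we obtain row 3 or row 4.

If $p_2=0$, then $\alpha_1$ involves $e^{15}$ by~\eqref{eq:M}, and we reduce to
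\[\alpha_1=e^{24}+e^{15},\qquad\alpha_2=e^{14}+pe^{23},\qquad p\in\{0,1\}.\]
The coefficient of $e^{1245}$ gives $q_{11}=0$. Using $E_{21}+pE_{43}$, which maps $\alpha_1$ to $\alpha_2$ and $\alpha_2$ to an exact form, we make $q$ hyperbolic. For $p=1$ this is row 5. For $p=0$ we have $e^{234}\equiv-e^{135}$ and $\gamma=c_1e^{145}+c_2e^{235}+c_3e^{135}$. Moreover,
\[\delta(E_{42})\equiv-e^{145},\qquad\delta(E_{21}-E_{32}-E_{54})\equiv2c_2e^{135}.\]
So $(1,2,3,3,4;9)$ applies if $c_2\neq0$, and $(1,3,5,4,6;12)$ applies if $c_2=0$.

(c) Let $\bar A=0$. Acting with $\GL(2)$, we can assume $\alpha_1=e^{14}$, $\alpha_2=e^{15}+pe^{23}$, with $p\in\{0,1\}$. If $p=0$, we diagonalize $q$ with $\GL(2)$ and obtain row 6. If $p=1$, we use $E_{32}+E_{54}$, which maps $\alpha_2$ to $\alpha_1$, to make $q$ diagonal or hyperbolic. These are rows 7 and 8.
\end{proof}

\section{Nonsolitary metrics and the sharp range}\label{sec:sharp}
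In this last section we construct the counterexamples, and collect the results. We return to $\K=\R,\C$.

Formula~\eqref{eq:Theta} can be read backwards \cite{KO}. Take a nilpotent Lie algebra $\ml$, decomposable closed $2$-forms $\alpha_1,\dotsc,\alpha_r$ and a closed $3$-form $\gamma$ on $\ml$, and put $q=\id$. Since $\sum\alpha_i\wedge\alpha_i+2d\gamma=0$, the equations $du^i=\alpha_i$, $dy_k=e_k\hook\Theta$ define a metric Lie algebra of dimension $2m+r$ with Cartan form $\Theta$. Let $\{e_k,f_i,Y_k\}$ be the basis dual to $\{e^k,u^i,y_k\}$, so that $(e^k)^\sharp=Y_k$, $(u^i)^\sharp=f_i$ and $y_k^\sharp=e_k$. The equation $\Theta=d\omega$ reads
\begin{equation}\label{eq:test}
\Theta(X,Y,Z)=\sum_{\text{cyclic}}\omega\bigl(\Theta(X,Y,\cdot)^\sharp,Z\bigr).
\end{equation}
We write $t_{jk}=\omega(Y_j,e_k)$.

\begin{example}\label{ex:13}
Let $\ml=(0,0,0,e^{12},e^{13})$, and consider the $13$-dimensional metric Lie algebra with
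\[\Theta=y_4\wedge e^{12}+y_5\wedge e^{13}+u^1\wedge e^{24}+u^2\wedge e^{35}+u^3\wedge e^{23}+e^{145}.\]
Assign degree $1$ to $e^1,e^2,e^3$, degree $2$ to $e^4,e^5$, degree $3$ to the $u^i$, degree $4$ to $y_4,y_5$, and degree $5$ to $y_1,y_2,y_3$. The differential does not raise degrees, so the Lie algebra is nilpotent of step $\leq5$.

No two of the six monomials of $\Theta$ have two factors in common. Evaluating~\eqref{eq:test} on the corresponding triples, we find that each of
\[t_{11}+t_{22}-t_{44},\quad t_{11}+t_{33}-t_{55},\quad t_{22}+t_{44},\quad t_{33}+t_{55},\quad t_{22}+t_{33},\quad t_{11}+t_{44}+t_{55}\]
must equal $1$. Their linear combination with coefficients $1,1,3,3,-4,-2$ gives $0=2$. So $\Theta$ is not exact.
\end{example}

\begin{example}\label{ex:14}
Let $n=14+3k+\epsilon$, with $k\geq0$ and $\epsilon\in\{0,1,2\}$. Take $\ml$ abelian of dimension $m=5+k$, and $\gamma=e^{345}$. Let the $\alpha_i$ be, in this order, the four forms
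\[e^{12},\qquad e^{13},\qquad e^{24},\qquad (e^1+e^2)\wedge e^5,\]
the first $\epsilon$ of the forms $e^{23},e^{14}$, and the forms $e^1\wedge e^j$ for $6\leq j\leq m$. The resulting metric Lie algebra $\g$ has dimension $n$. It is nilpotent of step $\leq3$, as one sees by assigning degrees $1,2,3$ to the $e^j,u^i,y_j$ respectively.

Suppose that $\Theta=d\omega$. Evaluating~\eqref{eq:test} on
\[(f_1,e_1,e_2),\quad(f_2,e_1,e_3),\quad(f_3,e_2,e_4),\quad(e_3,e_4,e_5),\quad(f_4,e_1,e_5),\quad(f_4,e_2,e_5),\]
we find that each of
\[t_{11}+t_{22},\quad t_{11}+t_{33},\quad t_{22}+t_{44},\quad t_{33}+t_{44}+t_{55},\quad t_{11}+t_{21}+t_{55},\quad t_{22}+t_{12}+t_{55}\]
equals $1$. The first four equations give $t_{55}=0$, and the last two then give $t_{12}+t_{21}=1$. However, if $\epsilon=0$, the triples $(f_2,e_2,e_3)$ and $(f_3,e_1,e_4)$ give $t_{12}=t_{21}=0$. If $\epsilon\geq1$, the triples $(f_2,e_2,e_3)$ and $(f_5,e_1,e_3)$ give
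\[t_{12}+\omega(f_5,f_2)=0=t_{21}+\omega(f_2,f_5).\]
In both cases $t_{12}+t_{21}=0$, a contradiction. So $\Theta$ is not exact.

The Lie algebra $\g$ is irreducible. Indeed, the $\alpha_i$ are independent and have no common kernel. Hence the closed $1$-forms on $\g$ form the space $V=\ml^*$, and the exact forms in $\Lambda^2V$ form the span $A$ of the $\alpha_i$. A decomposition of $\g$ would give $V=V_1\oplus V_2$ with $V_1,V_2\neq0$, and $A=A_1\oplus A_2$ with $A_j\subset\Lambda^2V_j$. Each $\alpha_i$ is decomposable, so it would lie in $A_1$ or in $A_2$. Since each has a factor in common with $\alpha_1=e^{12}$, they would all lie in the same summand. This is impossible, because their factors span $V$.
\end{example}

\begin{theorem}\label{thm:main}
Let $\K=\R,\C$, and let $N(s)$ be defined by~\eqref{eq:N}.
\begin{enumerate}[label=(\roman*)]
\item\label{it:pos} Every nilpotent Lie algebra over $\K$ of step $\leq s$ and dimension $<N(s)$ is $T^*$-solitary; equivalently, its reduced Koszul map is zero.
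\item\label{it:neg} For every integer $n\geq N(s)$ there is an irreducible nilpotent Lie algebra over $\K$, of dimension $n$ and step $\leq s$, with an ad-invariant metric whose Cartan form is not exact. This metric is not solitary.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $s\leq2$ of~\ref{it:pos} is known \cite{Cornulier}, \cite[Corollary 5.14]{CBR}. For the others, by Remark~\ref{rk:reduction} we only need to consider the Cartan form of a complex metric Lie algebra. It is exact in dimension $\leq11$ by Corollary~\ref{cor:eleven}, and in dimension $\leq13$ and step $\leq4$ by Propositions~\ref{prop:step3} and~\ref{prop:step4}. In dimension $12$, step $5$ is covered by Proposition~\ref{prop:step5}, and step $6$ does not occur by Lemma~\ref{lemma:six}.

For~\ref{it:neg}, use Example~\ref{ex:14} when $n\geq14$, and Example~\ref{ex:13} when $n=13$. For $n=12$, Cornulier \cite{Cornulier} constructed over any field a $7$-step nilpotent Lie algebra of dimension $12$ with an invariant symmetric form $B$ such that $\Theta_B$ is not exact. By~\ref{it:pos} and Remark~\ref{rk:reduction}, $B$ is nondegenerate.

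The examples of dimension $12$ and $13$ are irreducible by~\ref{it:pos}, since a direct sum of $T^*$-solitary Lie algebras is $T^*$-solitary \cite[Proposition 5.5]{CBR}. Finally, a metric Lie algebra is solitary if and only if it is $T^*$-solitary \cite[Theorem 5.8]{CBR}.
\end{proof}

\begin{corollary}
Let $\g$ be an irreducible nilpotent Lie algebra of step $\leq s$ and dimension $<N(s)$. Then any two ad-invariant metrics on $\g$ are related by an automorphism if $\K=\C$, and by an automorphism and possibly a change of sign if $\K=\R$. By contrast, each Lie algebra of Theorem~\ref{thm:main}\ref{it:neg} has uncountably many pairwise inequivalent ad-invariant metrics.
\end{corollary}
\begin{proof}
The first statement follows from the characterization of solitary metrics recalled in the introduction \cite[Theorems 2.17 and 5.8]{CBR}.

For the second, let $G$ be the algebraic group of automorphisms that preserve $g$ up to a scalar, and let $\chi\colon G\to\K^*$ be that scalar. If $\chi$ had nonzero differential, some derivation $D$ would satisfy $D+D^*=\id$. Then $g(D\cdot,\cdot)$ would satisfy~\eqref{eq:der}, and $\Theta_g$ would be exact. So $\chi$ has finite image, and each equivalence class contains only finitely many multiples of $g$.
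\end{proof}

\begin{corollary}\label{cor:metabelian}
Every metabelian Lie algebra of dimension $\leq13$ is $T^*$-solitary. In every dimension $\geq14$ there is an irreducible metabelian Lie algebra which is not.
\end{corollary}
\begin{proof}
As observed in \cite{Cornulier}, a metabelian metric Lie algebra is nilpotent of step $\leq3$: from $[\g^2,\g^2]=0$ one gets $\g^3\perp\g^2$, and then $\g^4\perp\g$. So the first statement follows from Remark~\ref{rk:reduction} and Proposition~\ref{prop:step3}. The Lie algebras of Example~\ref{ex:14} are metabelian.
\end{proof}

\end{document}
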